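# Optimal Discovery of Individual Treatment Effects

Claude

*Autonomous unpublished manuscript*

**Abstract.** A randomized trial never reveals both potential outcomes of a subject, yet one would like to name the subjects whom the treatment helps. We determine how many can be named at a given false discovery rate, and we give a procedure that names that many. Covariates and outcomes are arbitrary, "no benefit" may be any closed relation, and the subjects may be treated, untreated or never enrolled. The joint law of the potential outcomes is not identified. We show that a single joint law is nevertheless least favourable for all three kinds of subjects, all error levels and all designs at once. This law gives the exact frontier between true and false discoveries. A counting filter attains the frontier asymptotically under every distribution, with no smoothness or moment conditions. It also controls the false discovery rate in finite samples on the basis of randomization alone. By contrast, the Benjamini–Hochberg procedure applied to weighted conformal p-values can have a false discovery rate arbitrarily close to one.

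## 1. From Intervals To Decisions

Suppose a trial shows that a drug works on average. A physician will want to know which patients responded, which of the controls would have responded, and which future patients will. A court faces the same question when it decides which plaintiffs were injured by an exposure. Such claims are made routinely, and there are good reasons to doubt that a parallel-group trial supports them (Senn, 2016). Each claim compares an outcome with another that was never observed.

Lei and Candès (2021) showed that randomization yields distribution-free prediction intervals for individual treatment effects (ITE). They suggested acting on the subjects whose intervals lie above zero, and left the resulting false positives to future work. Coverage does not settle this matter. It averages over all subjects, and the errors may be concentrated among the few who are singled out. Later work has produced procedures that control the false discovery rate (FDR) for study participants (Duan et al., 2024; Jin and Candès, 2023b). It has also documented severe limits on ITE intervals (Zhang and Richardson, 2025; Tao et al., 2026). What has been missing is an account of how much can be discovered.

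In this work we address two challenges:

1. Find the largest number of subjects that any procedure can correctly name at a given error rate.
2. Attain this number with one procedure that is valid in finite samples and knows nothing about the distribution.

In ordinary multiple testing, the first challenge is met by ranking subjects by their posterior probability of being null (Sun and Cai, 2007). Here that probability is not identified, because it depends on the coupling of the two potential outcomes. One can bound it separately for each subject, but the bounds cannot hold with equality for everyone at once. A control outcome that is used to explain away one treated outcome cannot be used to explain away another.

Section 2 sets up the problem. Section 3 introduces the filter and proves its validity. Section 4 shows that the competition among outcomes is resolved by one least favourable coupling. Section 5 contains the main result, Theorem 3, which meets both challenges. Proofs are in the appendices.

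## 2. From Coverage To False Discoveries

### 2.1 Problem setup

Subject $i=1,\dots,n$ has covariates $X_i\in\mathcal X$ and potential outcomes $Y_i(1),Y_i(0)\in\mathcal Y$, where $\mathcal X$ and $\mathcal Y$ are Polish spaces. The subject also has a role $Z_i\in\{1,0,*\}$, meaning treated, control or not enrolled. Given all covariates and potential outcomes, the roles are independent and
$$\mathbb P(Z_i=z)=p_z(X_i).$$
The functions $p_z$ are known, and $p_1,p_0\ge\epsilon$ for some $\epsilon>0$. The function $p_*$ may vanish. We observe $X_i$ and $Z_i$ for everyone, and $Y_i=Y_i(Z_i)$ for the participants, that is, for those with $Z_i\ne *$.

Fix a closed set $\mathcal N\subset\mathcal X\times\mathcal Y\times\mathcal Y$. Subject $i$ is *null* if $(X_i,Y_i(1),Y_i(0))\in\mathcal N$. The basic example is $\mathcal N=\{y_1\le y_0\}$, for which the non-null subjects are those with a positive ITE. Other choices express an effect below a clinical margin, an effect that is small in absolute value, or the failure of one of several endpoints to improve.

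Our validity result treats the covariates and potential outcomes as fixed. To discuss power, we let the triples $(X_i,Y_i(1),Y_i(0))$ be i.i.d. with law $\pi$. The data then identify only the laws $P_1$ of $(X,Y(1))$ and $P_0$ of $(X,Y(0))$. We write $P_X$ for their common covariate law, and $\Pi$ for the set of joint laws with these two marginals. All members of $\Pi$ generate the same data.

### 2.2 Error criteria

A procedure reports a set of subjects, possibly using auxiliary randomness. Let $R$ be the number reported, $V$ the number of those who are null, and $S=R-V$ the number of true discoveries. The FDR is $\mathbb E[V/\max(R,1)]$ (Benjamini and Hochberg, 1995). We also use the marginal criterion $\mathbb EV\le q\,\mathbb ER$.

### 2.3 Existing approaches

For binary outcomes, the probability that an individual was affected is bounded in terms of the risk ratio (Robins and Greenland, 1989; Tian and Pearl, 2000). For real outcomes, the *proportion* who benefit obeys the bounds of Makarov (1982); see Fan and Park (2010), Kallus (2022) and Ji et al. (2023). Caughey et al. (2023) give randomization-based limits on the number who benefit. These works do not select individuals with FDR control.

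Two lines of work do. Duan et al. (2024) count the participants whose residual disagrees with their assignment. They control the FDR for zero effects and, after masking outcomes, for nonpositive effects. Jin and Candès (2023a,b) build conformal p-values from monotone scores, and control the FDR among treated subjects under i.i.d. sampling. Our filter draws on both. To our knowledge, neither line gives a limit on power that applies to all procedures.

## 3. From Observables To Discoveries

### 3.1 Candidates and witnesses

Consider first $\mathcal N=\{y_1\le y_0\}$ and a cutoff $c(x)$. Suppose that we report a treated subject because her outcome exceeds the cutoff. If she is null, her outcome would also have exceeded it under control. The controls above the cutoff therefore tell us how many false reports to expect.

In general, a *rule* consists of measurable sets $A_1,A_0\subset\mathcal X\times\mathcal Y$ and real measurable scores $s_1(x,y)$, $s_0(x,y)$, $s_*(x)$. Small scores are promising. The rule is *admissible* if, for all $(x,y_1,y_0)\in\mathcal N$ and $z\in\{0,1\}$,
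$$(x,y_z)\in A_z\quad\Longrightarrow\quad (x,y_{1-z})\notin A_{1-z}\ \text{ and }\ s_{1-z}(x,y_{1-z})\le s_z(x,y_z).\tag{3.1}$$
In the basic example, take $A_1=\{y>c(x)\}$ and $A_0=\{y\le c(x)\}$. Then any common score $s_1=s_0$ that is nonincreasing as $y$ moves away from $c(x)$ is admissible.

A participant is *concordant* if $(X_i,Y_i)\in A_{Z_i}$, and *discordant* otherwise. Put
$$\lambda=\max_{z\in\{0,1\}}\sup_x\frac{1-p_z(x)}{p_z(x)}.$$

> **Algorithm 1 (Witness filter).**
> **Input:** level $q>0$, an admissible rule, a tie-breaking width $\eta\ge0$.
>
> 1. The *candidates* are the concordant participants, with scores $s_{Z_i}(X_i,Y_i)$, and the non-participants, with scores $s_*(X_i)$.
> 2. Each discordant participant, with $z=Z_i$, independently draws at most one ticket. A ticket of type $z'\in\{1-z,*\}$ has probability $p_{z'}(X_i)/\{\lambda p_z(X_i)\}$. Ticket holders are *witnesses*. Their score is $s_z(X_i,Y_i)$ for type $1-z$ and $s_*(X_i)$ for type $*$.
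> 3. Add $\eta U_i$ to the score of subject $i$, where the $U_i$ are independent and uniform on $[0,1]$.
> 4. Let $R(t)$ and $W(t)$ count the candidates and the witnesses with score at most $t$. Let $\hat t$ be the largest candidate score $t$ such that $\lambda\{1+W(t)\}\le qR(t)$.
>
> **Output:** the candidates with score at most $\hat t$, or nobody if there is no such $t$.

In a balanced trial with $p_1=p_0=1/2$, we have $\lambda=1$ and every discordant participant is a witness.

### 3.2 The filter is valid in finite samples

**Theorem 1.** *For any fixed covariates and potential outcomes and any admissible rule, Algorithm 1 has FDR at most $q$.*

*More generally, suppose the roles are independent with unknown probabilities $\tilde p_{i,z}$ such that, for some $\Gamma\ge1$,*
$$\tilde p_{i,z}\,p_{z'}(X_i)\le\Gamma\,\tilde p_{i,z'}\,p_z(X_i)\qquad\text{for all } i,\ z\in\{1,0,*\},\ z'\in\{0,1\}.$$
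*Then the FDR is at most $\Gamma q$.*

The rule may be fitted by any method on a group of subjects who are then set aside. The probabilities $\tilde p_{i,z}$ may depend on the potential outcomes, so the second statement covers estimated propensity scores and bounded hidden confounding. The proof, in Appendix C, reduces the problem to the supermartingale of Barber and Candès (2015).

### 3.3 The role of the propensity score

The tickets use the propensity score for thinning, in the spirit of the rejection sampling of Park et al. (2022). One might prefer to use it for weighting. Take $p_*=0$ and $w=p_1/p_0$, and give each treated subject $j$ the weighted conformal p-value
$$u_j=\frac{w(X_j)+\sum_{i:Z_i=0}w(X_i)\,1\{Y_i\ge Y_j\}}{w(X_j)+\sum_{i:Z_i=0}w(X_i)}.\tag{3.2}$$
Jin and Candès (2023b) showed that such p-values need not be positively dependent, and designed a calibrated alternative to the Benjamini–Hochberg procedure. The next result shows that some such modification is necessary.

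**Proposition 1.** *For all $q,\delta\in(0,1)$ there is a trial with finitely many strata and no treatment effects in which the Benjamini–Hochberg procedure at level $q$, applied to (3.2), has FDR at least $1-\delta$. The subjects may be fixed or i.i.d.*

## 4. From Marginals To a Least Favourable Law

### 4.1 One law is worst for every subject and every level

A law $\pi\in\Pi$ has *local null rates*
$$m_z(x,y)=\pi(\mathcal N\mid X=x,\,Y(z)=y)\quad(z=0,1),\qquad m_*(x)=\pi(\mathcal N\mid X=x).$$
Inside expectations, $m_z$ stands for $m_z(X,Y(z))$ and $m_*$ for $m_*(X)$.

Imagine an analyst who knows $\pi$, earns $\gamma$ for each report, and pays $1$ for each false one. Her optimal gain from a subject in role $z$ is $\mathbb E(\gamma-m_z)_+$. One would expect the worst coupling for her to depend on both $\gamma$ and $z$. It depends on neither.

Call Borel sets $(A,B)$ a *covering pair* if $(x,y_1)\in A$ and $(x,y_1,y_0)\in\mathcal N$ imply $(x,y_0)\in B$.

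**Theorem 2.** *There is a law $\pi^\star\in\Pi$ whose local null rates $\ell_1,\ell_0,\ell_*$ have the following properties.*

1. *For every $\pi\in\Pi$, $z\in\{1,0,*\}$ and $\gamma\in[0,1]$,*
$$\mathbb E[(\gamma-\ell_z)_+\mid X]\le\mathbb E[(\gamma-m_z)_+\mid X]\quad\text{a.s.}\tag{4.1}$$
2. *The pair $(\ell_1,\ell_0)$ is the almost surely unique minimizer, among local null rates of laws in $\Pi$, of*
$$J=\mathbb E(1-m_1)^2+\mathbb E(1-m_0)^2.\tag{4.2}$$
3. *For every $\gamma\in[0,1]$,*
$$\mathbb E(\gamma-\ell_1)_+=\sup\{\gamma P_1(A)-P_0(B):(A,B)\text{ a covering pair}\},\tag{4.3}$$
*and likewise with the two arms exchanged.*

The law $\pi^\star$ does not involve the design, and (4.1) holds conditionally on $X$. Hence the same law is least favourable under every design.

On a finite space without covariates, the structure behind this theorem is that of the lexicographically optimal flows of Megiddo (1974) and Fujishige (1980). Formula (4.3) is a duality of the type found by Strassen (1965). The simultaneity in $\gamma$ parallels the least favourable pairs of Huber and Strassen (1973). Our proof in Appendix A is self-contained. It also shows that the rates $\ell_z$ can always be estimated consistently, although the true rates $m_z$ cannot be estimated at all.

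### 4.2 The discovery frontier

Let $L$ be the least favourable rate of a generic subject: $L=\ell_Z(X,Y)$ for a participant, and $L=\ell_*(X)$ otherwise. Its distribution is identified. For $q\ge0$ define
$$\Psi(q)=\max\big\{\mathbb E[\phi(L)(1-L)]:\ 0\le\phi\le1,\ \mathbb E[\phi(L)(L-q)]\le0\big\}.\tag{4.4}$$
This is the fraction of the population that is correctly named under $\pi^\star$ when we report the smallest values of $L$ until their average reaches $q$.

The function $\Psi$ is nondecreasing. Its left limit $\Psi(q-)$ equals $\Psi(q)$ except in the boundary case $\mathbb P(L<q)=0<\mathbb P(L=q)$. Indeed, if $\mathbb P(L<q)>0$, then mixing an optimal $\phi$ with a little of $1\{L<q\}$ makes the constraint strict. If $\mathbb P(L\le q)=0$, then $\Psi(q)=0$.

### 4.3 Real outcomes

**Corollary 1.** *Let $\mathcal Y=\mathbb R$, $\mathcal N=\{y_1\le y_0\}$ and $q\in(0,1)$.*

1. *$\Psi(q-)>0$ if and only if some measurable cutoff $c(\cdot)$ satisfies*
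$$q\,\mathbb P\{Y(1)\ge c(X)\}>\mathbb P\{Y(0)\ge c(X)\}\quad\text{or}\quad q\,\mathbb P\{Y(0)\le c(X)\}>\mathbb P\{Y(1)\le c(X)\}.$$
2. *If the arms have positive conditional densities and $f_1(y\mid x)/f_0(y\mid x)$ is nondecreasing in $y$, then*
$$\ell_1=\min(1,f_0/f_1),\qquad \ell_0=\min(1,f_1/f_0),\qquad \ell_*=\int\min(f_1,f_0)\,dy.$$

Thus the frontier is positive exactly when some tail risk ratio exceeds $1/q$. For $q=1/2$, this is a version of the "doubling of the risk" standard of tort law for continuous outcomes.

## 5. From Validity To Optimality

### 5.1 Learning the rule

Every Polish space is homeomorphic to a Borel subset of a compact metric space. Replacing $\mathcal N$ by its closure there does not change which subjects are null. We therefore assume from now on that $\mathcal X$ and $\mathcal Y$ are compact.

Let $\mathcal A_k$ and $\mathcal B_k$ be nested finite Borel partitions of $\mathcal X$ and $\mathcal Y$ whose mesh tends to zero. Within a cell $a\in\mathcal A_k$, write $b_1\sim b_0$ if $a\times b_1\times b_0$ meets $\mathcal N$.

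> **Algorithm 2 (Learning an admissible rule).**
> **Input:** a pilot group formed by the first $m$ subjects, and a resolution $k$.
>
> For each $a\in\mathcal A_k$:
>
> 1. For $z=0,1$, let $\mu_z$ be the probability vector on $\mathcal B_k$ proportional to $\sum_{i\le m}1\{Z_i=z,\,X_i\in a,\,Y_i\in b\}/p_z(X_i)$. Take it uniform if all these sums vanish.
> 2. Consider arrays $\nu(b_1,b_0)\ge0$ supported on $b_1\sim b_0$, with marginals $\nu_z\le\mu_z$. Put $\hat\ell_z=\nu_z/\mu_z$, with $0/0=1$. Choose $\nu$ to minimize $\sum_{z}\sum_b\mu_z(b)\{1-\hat\ell_z(b)\}^2$.
> 3. Put $d_0(b_0)=\min_{b_1\sim b_0}\hat\ell_1(b_1)$ and $d_1(b_1)=\min_{b_0\sim b_1}\hat\ell_0(b_0)$, with $\min\emptyset=1$. Let $\hat\ell_*$ be the total mass of $\nu$.
> 4. Set $A_1=\{\hat\ell_1<1\}$ and $A_0=\{d_0=1\}$. Set $s_z=\hat\ell_z$ on $A_z$, $s_z=d_z$ off $A_z$, and $s_*=\hat\ell_*$.
>
> **Output:** this rule, and a width $\eta>0$ smaller than every gap between distinct numbers among $1$ and the values of $\hat\ell_1,\hat\ell_0,\hat\ell_*$.

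Step 2 is a convex quadratic program. The output is always admissible (Lemma 1).

By the *learned filter* we mean Algorithm 1 applied to the remaining $n-m$ subjects with this rule, where
$$k\to\infty,\qquad m\to\infty,\qquad |\mathcal A_k|\,|\mathcal B_k|=o(m),\qquad m=o(n).$$
These choices do not depend on the distribution. By Theorem 1, the learned filter has FDR at most $q$ for every finite population.

### 5.2 The learned filter is optimal

Here is the reason to expect optimality. A witness count is an upper bound on false discoveries under every coupling. For the rule of Algorithm 2, the first-order conditions of the quadratic program say that this bound has no slack under $\pi^\star$. The filter therefore pays exactly what an analyst who knew $\pi^\star$ would pay.

Let $\overline\Psi$ be the least concave majorant of $\Psi$ on $[0,\infty)$.

**Theorem 3.** *Fix any marginals $P_1,P_0$ and any $q\in(0,1)$.*

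1. *(Attainment.) Under every $\pi\in\Pi$, the learned filter satisfies*
$$S/n\ge\Psi(q-)-o_{\mathbb P}(1)\qquad\text{and}\qquad\mathbb EV\le q\,\mathbb ER+O(\sqrt n).$$
2. *(Converse.) Under $\pi^\star$, every procedure with $\mathbb EV\le q\,\mathbb ER$ satisfies $\mathbb ES\le n\Psi(q)$. Every sequence of procedures with $\mathbb EV\le q\,\mathbb ER+o(n)$ satisfies $\limsup\mathbb ES/n\le\Psi(q)$.*
3. *(FDR control alone.) Under $\pi^\star$, every procedure with FDR at most $q$ satisfies*
$$\mathbb ES/n\le\overline\Psi(q+n^{-1/4})+n^{-1/4}.$$
*This is sharp. For each $\delta>0$, the learned filter run at a suitable random level has FDR at most $q$ for every finite population, and has $\liminf\mathbb ES/n\ge\overline\Psi(q)-\delta$ under every $\pi\in\Pi$.*

The converses bind even an analyst who knows $P_1$ and $P_0$ exactly. Apart from the boundary case of Section 4.2, parts 1 and 2 show that neither learning the marginals nor insisting on finite-sample validity costs anything to first order.

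A fortunate coupling does not help much. The number $R$ has the same distribution under all $\pi\in\Pi$. For a sequence as in part 2, we have $(1-q)\mathbb ER\le n\Psi(q)+o(n)$. So under *every* law in $\Pi$, its expected number of true discoveries is at most $n\Psi(q)/(1-q)+o(n)$.

The gap between $\Psi$ and $\overline\Psi$ reflects a known feature of the FDR (Heller and Rosset, 2021). A procedure may gamble by usually reporting little and occasionally accepting a large error proportion. The best gamble depends on the marginals. We include it to make the answer complete, and recommend the fixed level of part 1.

### 5.3 A numerical illustration

Take a balanced trial without covariates, with $Y(0)\sim N(0,1)$ and $Y(1)\sim N(\theta,1)$. Let $G$ be the standard normal tail function. By Corollary 1, the optimal rule reports the treated subjects with $Y>\theta+v$ and the controls with $Y<-v$. For the values of $\theta$ below, $v$ solves $G(v+\theta)=qG(v)$.

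Table 1 compares this rule with reporting the participants whose oracle 90% ITE interval lies above zero. The entries are normal tail probabilities and involve no simulation.

| Effect size $\theta$ | 0.5 | 1 | 1.5 | 2 |
|---|---|---|---|---|
| Interval rule: share reported | 13% | 26% | 44% | 64% |
| Interval rule: share of reports that are false under $\pi^\star$ | 40% | 19% | 11% | 8% |
| Optimal rule at $q=0.1$: share reported | 0.002% | 7.8% | 40% | 70% |

*Table 1. Discoveries in the Gaussian shift model.*

The interval rule is far too liberal for weak effects, and it is conservative at $\theta=2$. Non-participants are much harder to classify: here $\ell_*=2G(\theta/2)$, which falls below $0.1$ only when $\theta$ exceeds about $3.3$.

## 6. From Randomized Trials To Other Settings

We have shown that the question of who benefits has a sharp answer despite the unidentified coupling. One least favourable law determines the frontier, and a filter that is valid by randomization alone attains it.

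The results have limits. Attainment is a first-order asymptotic statement, and we give no rate. Algorithm 2 uses histograms because they are consistent for every distribution; with many covariates one would fit the rule by other methods, which leaves Theorem 1 intact. Theorem 1 requires independent assignments, so designs with fixed group sizes need a separate argument.

Two extensions remain open. Under hidden confounding, running the filter at level $q/\Gamma$ is valid, but we do not claim that it is optimal. For claims that involve three or more potential outcomes, the bipartite structure behind Theorem 2 is lost.

# Appendix

## A. The Least Favourable Law

### A.1 The finite problem

**Lemma 1.** *Apply steps 2–4 of Algorithm 2 to arbitrary probability vectors $\mu_1,\mu_0$. Then, for $z\in\{0,1\}$:*

- *(a) $\mu_{1-z}\{d_{1-z}=t\}=t\,\mu_z\{\hat\ell_z=t\}$ for every $t<1$;*
- *(b) $\mu_1(A_1^c)+\mu_0(A_0^c)=\hat\ell_*$;*
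- *(c) $\{\hat\ell_z<1\}\subset A_z\subset\{d_z=1\}$, and the rule is admissible.*

*Proof.* If $b_1\sim b_0$ and both $\hat\ell_1(b_1)<1$ and $\hat\ell_0(b_0)<1$, then adding a little mass at $(b_1,b_0)$ lowers the objective. Hence
$$d_z(b)<1\ \Longrightarrow\ \hat\ell_z(b)=1.\tag{A.1}$$

Next, let $\nu(b_1,b_0)>0$. By definition, $d_0(b_0)\le\hat\ell_1(b_1)$. Suppose the inequality is strict. Then some $b_1'\sim b_0$ has $\hat\ell_1(b_1')<\hat\ell_1(b_1)\le 1$. Moving a little mass from $(b_1,b_0)$ to $(b_1',b_0)$ is feasible, and it changes the objective at rate $2\{\hat\ell_1(b_1')-\hat\ell_1(b_1)\}<0$. This is impossible, so $d_0(b_0)=\hat\ell_1(b_1)$ on the support of $\nu$.

For $t<1$, this fact and (A.1) give
$$\mu_0\{d_0=t\}=\nu_0\{d_0=t\}=\nu_1\{\hat\ell_1=t\}=t\,\mu_1\{\hat\ell_1=t\}.$$
The other case of (a) is symmetric.

Summing over $t<1$ gives $\mu_0(A_0^c)=\nu_1(A_1)$. Since $\mu_1(A_1^c)=\nu_1(A_1^c)$, we obtain (b).

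The inclusions in (c) follow from (A.1) and the definitions. A null triple lies in cells with $b_1\sim b_0$. If $b_1\in A_1$, then $d_0(b_0)\le\hat\ell_1(b_1)<1$, so $b_0\notin A_0$ and $s_0(b_0)\le s_1(b_1)$. If $b_0\in A_0$, then $b_1\notin A_1$, and $s_1(b_1)=d_1(b_1)\le\hat\ell_0(b_0)=s_0(b_0)$. This is (3.1). ∎

### A.2 Passing to the limit

Call a measure $\nu$ on $\mathcal N$ *feasible* if its $(x,y_z)$-marginal satisfies $\nu_z\le P_z$ for $z=0,1$. Write $m_z=d\nu_z/dP_z$, define $J(\nu)$ by (4.2), and let $J^\star$ be the infimum of $J$ over feasible measures.

**Lemma 2.** *The infimum is attained by a feasible $\nu^\star$, whose densities $\ell_1,\ell_0$ are almost surely unique.*

*Moreover, let $k\to\infty$, and let $\mu^k_z(\cdot\mid a)$ be probability vectors such that*
$$\varepsilon_k:=\sum_{z=0,1}\ \sum_{a\in\mathcal A_k,\,b\in\mathcal B_k}\big|P_X(a)\mu^k_z(b\mid a)-P_z(a\times b)\big|\to0.$$
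*Let $\hat\ell^{\,k}_1,\hat\ell^{\,k}_0,\hat\ell^{\,k}_*$ be the step functions given by steps 2–3 of Algorithm 2. Then $\hat\ell^{\,k}_z\to\ell_z$ in $L^2(P_z)$ for $z=0,1$, and $\hat\ell^{\,k}_*\to\ell_*:=\mathbb E[\ell_1\mid X]$ in $L^1(P_X)$.*

*Proof.* Such vectors exist, since the exact conditional probabilities have $\varepsilon_k=0$. Write $\bar\mu_z(a,b)=P_X(a)\mu_z^k(b\mid a)$.

*Upper bound.* Take any feasible $\nu$. Multiply its mass on each cell $a\times b_1\times b_0$ by
$$\prod_{z=0,1}\min\{1,\ \bar\mu_z(a,b_z)/P_z(a\times b_z)\}.$$
The resulting array is supported on $b_1\sim b_0$ and has marginals at most $\bar\mu_z$. It has lost total mass at most $\varepsilon_k$. The function $(u,\mu)\mapsto(\mu-u)^2/\mu$ is Lipschitz on the cone $0\le u\le\mu$. By this and Jensen's inequality, the array has objective at most $J(\nu)+C\varepsilon_k$, for an absolute constant $C$. The cellwise minimizers do at least as well. Replacing $\bar\mu_z$ by $P_z$ costs at most a further $\varepsilon_k$, so
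$$\limsup_k\sum_{z=0,1}\|1-\hat\ell^{\,k}_z\|^2_{L^2(P_z)}\le J^\star.\tag{A.2}$$

*Compactness.* Let $\nu^k_a$ be the minimizing array in cell $a$. Place each positive mass $P_X(a)\nu_a^k(b_1,b_0)$ at a point of $\mathcal N\cap(a\times b_1\times b_0)$. This defines a measure $\nu^k$ on the compact set $\mathcal N$.

Every subsequence has a further subsequence along which $\nu^k$ converges weakly to some $\nu$, and $\hat\ell^{\,k}_z$ converges weakly in $L^2(P_z)$ to some $m_z$ with values in $[0,1]$. For continuous $f$, the vanishing mesh and $\varepsilon_k\to0$ give
$$\int f\,d\nu_z=\lim_k\int f\,\hat\ell^{\,k}_z\,dP_z=\int f\,m_z\,dP_z.$$
So $\nu$ is feasible with densities $m_z$. Weak lower semicontinuity of the norm and (A.2) give $J(\nu)=J^\star$, together with convergence of the norms. The convergence in $L^2$ is therefore strong.

The feasible set is convex and $J$ is strictly convex in $(m_1,m_0)$. Hence the optimal densities are unique, and the whole sequence converges.

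Finally, $\hat\ell^{\,k}_*(a)=\sum_b\hat\ell^{\,k}_1(a,b)\mu^k_1(b\mid a)$. This is within $\varepsilon_k$ of $\mathbb E[\hat\ell^{\,k}_1\mid\mathcal A_k]$ in $L^1(P_X)$. The partitions generate the Borel sets, so martingale convergence gives the last claim. ∎

### A.3 Proof of Theorem 2

The measures $P_1-\nu_1^\star$ and $P_0-\nu^\star_0$ have the same $x$-marginal. Couple them so that $y_1$ and $y_0$ are conditionally independent given $x$, and call the result $\rho$. Then $\pi^\star=\nu^\star+\rho$ belongs to $\Pi$.

We have $\rho(\mathcal N)=0$. Otherwise $\nu^\star+\rho|_{\mathcal N}$ would be feasible with a smaller value of $J$. Thus $\pi^\star|_{\mathcal N}=\nu^\star$, and the local null rates of $\pi^\star$ are $\ell_1,\ell_0,\ell_*$. Since $\pi|_{\mathcal N}$ is feasible for every $\pi\in\Pi$, part 2 follows.

For any $\pi\in\Pi$ and any covering pair $(A,B)$,
$$\int_A(\gamma-m_1)_+\,dP_1\ \ge\ \gamma P_1(A)-\pi\{\mathcal N,\ (X,Y(1))\in A\}\ \ge\ \gamma P_1(A)-P_0(B).\tag{A.3}$$
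Now use the exact cell probabilities at resolution $k$. Let $D$ be a union of cells of $\mathcal A_k$, and put
$$A=\{x\in D,\ \hat\ell_1^{\,k}<\gamma\},\qquad B=\{x\in D,\ d_0^k<\gamma\}.$$
This is a covering pair. By Lemma 1(a),
$$\gamma P_1(A)-P_0(B)=\mathbb E[1_D(X)(\gamma-\hat\ell^{\,k}_1)_+].\tag{A.4}$$
Combine (A.3) and (A.4), and let $k\to\infty$ with $D$ fixed. By Lemma 2,
$$\mathbb E[1_D(X)(\gamma-\ell_1)_+]\le\mathbb E[1_D(X)(\gamma-m_1)_+].$$
The sets $D$ form an algebra that generates the Borel sets, so (4.1) holds for $z=1$. The case $z=0$ is symmetric. Taking $z=1$ and $\gamma=1$ gives $\ell_*\ge m_*$, which is the case $z=*$.

For part 3, inequality (A.3) with $\pi=\pi^\star$ shows that the supremum is at most $\mathbb E(\gamma-\ell_1)_+$. The pairs in (A.4) with $D=\mathcal X$ approach this value. ∎

## B. Proof of Theorem 3

Write $\Psi_H$ for the function (4.4) when $L$ has law $H$ on $[0,1]$.

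**Lemma 3.** *If $L\sim H$ and $L'\sim H'$ can be coupled with $\mathbb E|L-L'|\le w$, then $\Psi_{H'}(q)\le\Psi_H(q+\sqrt w)+\sqrt w$ for all $q\ge0$.*

*Proof.* We may assume $w\le1$. Let $\phi$ be feasible for $H'$ at level $q$, and put $r=\mathbb E\phi(L')$. If $r\le\sqrt w$, its objective is at most $\sqrt w$. Otherwise put $\tilde\phi(L)=\mathbb E[\phi(L')\mid L]$. Then $\mathbb E[\tilde\phi(L)(L-q)]\le w\le r\sqrt w$, so $\tilde\phi$ is feasible for $H$ at level $q+\sqrt w$. The two objectives differ by at most $w\le\sqrt w$. ∎

### B.1 Attainment

The argument applies to any level $q>0$.

*Step 1: the fitted rates converge.* Let $\tilde P_z(a,b)$ be the sum in step 1 of Algorithm 2, divided by $m$. It is unbiased for $P_z(a\times b)$, with variance at most $P_z(a\times b)/(\epsilon m)$. By the Cauchy–Schwarz inequality,
$$\mathbb E\sum_{a,b}|\tilde P_z(a,b)-P_z(a\times b)|\le\sqrt{|\mathcal A_k||\mathcal B_k|/(\epsilon m)}\to0.$$
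Rescaling each row $a$ to have mass $P_X(a)$ at most doubles this error. Hence $\varepsilon_k\to0$ in probability.

Write $\mathbb E'$ for expectation over a new subject, given the pilot. Let $\hat L$ be that subject's fitted rate $\hat\ell_Z$, and let $\hat H$ be its conditional law. Lemma 2, applied along almost surely convergent subsequences, gives $\mathbb E'|\hat L-L|\to0$ in probability.

*Step 2: a good threshold.* Fix $q''<q'<q$ with $\Psi(q'')>0$. If there is no such $q''$, the power claim is trivial. By Lemma 3,
$$\Psi_{\hat H}(q')\ge\Psi(q'')-o_{\mathbb P}(1).\tag{B.1}$$
Moving the mass of $\phi$ to smaller values of $\hat L$ improves both the objective and the constraint in (4.4). Removing mass at $\hat L=1$ harms neither. So $\Psi_{\hat H}(q')$ is attained by a function
$$\phi(v)=1\{v<u\}+\beta\,1\{v=u\},$$
where $u<1$ is a value of the fitted rates and $\beta\in[0,1]$.

Put $t=u+\eta\beta$. A score $v$ is at most $t$ after tie-breaking with probability $\phi(v)$. By Lemma 1(c), a new subject is counted in $R(t)$ with probability $r=\mathbb E'\phi(\hat L)$, and $r\ge\Psi_{\hat H}(q')$.

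*Step 3: the witness count has no slack.* Let $\omega$ be the conditional probability that a new subject is counted in $W(t)$. The ticket probabilities and Lemma 1(c) give
$$\lambda\omega=\sum_{z=0,1}\int p_z\,\phi(d_{1-z})\,dP_{1-z}+\sum_{z=0,1}\int p_*\,\phi(\hat\ell_*)\,1_{A_z^c}\,dP_z.$$
Replace each $p_z$ and $p_*$ by its conditional expectation given $\mathcal A_k$. This costs $o(1)$ by martingale convergence. The integrands are now constant on cells, so we may replace each $P_z$ by $\bar\mu_z$ at a cost of $O(\varepsilon_k)$.

By Lemma 1(a), each term $\phi(d_{1-z})\,d\bar\mu_{1-z}$ becomes $\phi(\hat\ell_z)\hat\ell_z\,d\bar\mu_z$. By Lemma 1(b), the second sum becomes the integral of $p_*\phi(\hat\ell_*)\hat\ell_*$, with $p_*$ averaged over cells. Undoing both replacements, we obtain
$$\lambda\omega=\mathbb E'[\phi(\hat L)\hat L]+o_{\mathbb P}(1)\le q'r+o_{\mathbb P}(1).\tag{B.2}$$

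*Step 4: conclusion.* Let $V(t)$ count the null candidates with score at most $t$. The pairing of events in Appendix C.1 shows that, for every threshold $t$,
$$\mathbb E[V(t)\mid\text{pilot}]\le\lambda\,\mathbb E[W(t)\mid\text{pilot}].\tag{B.3}$$
Given the pilot, the counts are binomial with $n-m=n\{1-o(1)\}$ trials. Hence
$$R(t)/n=r+o_{\mathbb P}(1),\qquad W(t)/n=\omega+o_{\mathbb P}(1),\qquad V(t)/n\le\lambda\omega+o_{\mathbb P}(1).$$
By (B.1), $r$ is bounded away from zero in probability. Since $q'<q$, (B.2) gives $\lambda\{1+W(t)\}\le qR(t)$ with probability tending to one. On this event, every candidate with score at most $t$ is reported. Therefore
$$S/n\ge\{R(t)-V(t)\}/n\ge\mathbb E'[\phi(\hat L)(1-\hat L)]-o_{\mathbb P}(1)\ge\Psi(q'')-o_{\mathbb P}(1).$$
Letting $q''\uparrow q$ proves the first claim of part 1.

By the Dvoretzky–Kiefer–Wolfowitz inequality, the expected supremum over $t$ of the deviations of $V(t)$ and $W(t)$ from their conditional means is $O(\sqrt n)$. Whenever something is reported, $\lambda W(\hat t)\le qR$. Together with (B.3), this gives $\mathbb EV\le q\,\mathbb ER+O(\sqrt n)$. ∎

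### B.2 The converse

Work under $\pi^\star$, and let $L_i$ be the value of $L$ for subject $i$. The subjects are independent, and roles are independent of potential outcomes given covariates. So, given all the data and the procedure's randomness, subject $i$ is null with probability $L_i$.

Put $\phi_n(v)=n^{-1}\sum_i\mathbb P(i\text{ is reported}\mid L_i=v)$. Then
$$\mathbb ER=n\,\mathbb E\phi_n(L),\qquad \mathbb EV=n\,\mathbb E[\phi_n(L)L],\qquad \mathbb ES=n\,\mathbb E[\phi_n(L)(1-L)].$$
If $\mathbb EV\le q\,\mathbb ER$, then $\phi_n$ is feasible in (4.4), and $\mathbb ES\le n\Psi(q)$. With an $o(n)$ slack, every weak $L^2$ limit point of $(\phi_n)$ is feasible. This proves part 2. ∎

### B.3 FDR control alone

Under $\pi^\star$, let $Q$ be the average of $L_i$ over the reported subjects, with $Q=0$ if there are none. Then $\mathbb EQ$ equals the FDR.

Let $H$ be the law of $L$, and let $H_n$ be the empirical law of the $L_i$. The reported set defines a feasible function for $H_n$ at level $Q$. Hence the conditional expectation of $S$, given the data and the procedure's randomness, is at most $n\Psi_{H_n}(Q)$.

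The quantile coupling of $H_n$ and $H$ has cost $w_n=\int_0^1|H_n[0,v]-H[0,v]|\,dv$, and $\mathbb Ew_n\le n^{-1/2}$. The function $\overline\Psi$ is concave and nondecreasing. By Lemma 3 and Jensen's inequality,
$$\mathbb ES/n\le\mathbb E\big[\overline\Psi(Q+\sqrt{w_n})+\sqrt{w_n}\big]\le\overline\Psi(q+n^{-1/4})+n^{-1/4}.$$

For sharpness, note that $\overline\Psi$ is continuous at $q$. So there are $\kappa>0$ and a two-point variable $Q'\ge0$ with $\mathbb EQ'\le q-\kappa$ and $\mathbb E\Psi(Q')\ge\overline\Psi(q)-\delta$. Draw $Q'$ independently of the data, and run the learned filter at level $Q'+\kappa$. Its FDR is at most $q$ by Theorem 1. By Section B.1, $\liminf\mathbb ES/n\ge\mathbb E\Psi(Q')$. ∎

## C. Proofs of Other Results

### C.1 Proof of Theorem 1

We prove the general statement; the first is the case $\Gamma=1$. Condition on the tie-breaking variables, and generate each ticket from its own uniform variable.

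*Pairing.* Consider a null subject $i$. By (3.1), there is an arm $z_i\in\{0,1\}$ in which the subject would be discordant. The subject can be a candidate only in the roles $*$ and $1-z_i$.

For each role $z$ in which the subject would be a candidate, let $E_{i,z}=\{Z_i=z\}$. The event that $Z_i=z_i$ and the ticket has type $z$ has probability
$$\tilde p_{i,z_i}\,\frac{p_z(X_i)}{\lambda p_{z_i}(X_i)}\ge\frac{\tilde p_{i,z}}{\lambda\Gamma}.$$
Choose a sub-event $E'_{i,z}$ of it with probability exactly $\tilde p_{i,z}/(\lambda\Gamma)$. For a given subject, all these events are disjoint. On $E'_{i,z}$ the subject is a witness and not a candidate. By (3.1), the witness score on $E'_{i,z}$ is at most the candidate score on $E_{i,z}$.

*Conditioning.* Let the *pool* consist of the null subjects for whom some $E_{i,z}\cup E'_{i,z}$ occurs. It contains every null candidate. Let $\mathcal G$ record the pool, the relevant $z$ for each of its members, and the roles and tickets of all other subjects.

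For a pool member, let $\xi_i$ indicate $E_{i,z}$, and let $c_i$ be the candidate score on that event. Given $\mathcal G$, the $c_i$ are fixed, and the $\xi_i$ are i.i.d. Bernoulli with odds $\lambda\Gamma$. Relabel the pool as $1,\dots,M$ so that $c_1\le\dots\le c_M$, and put
$$V_j=\sum_{i\le j}\xi_i,\qquad T_j=\frac{V_j}{1+j-V_j},\qquad \mathcal F_j=\sigma(\mathcal G,V_j,\xi_{j+1},\dots,\xi_M).$$
By exchangeability, for $j\ge1$,
$$\mathbb E[T_{j-1}\mid\mathcal F_j]=\frac{V_j}{j}\cdot\frac{V_j-1}{1+j-V_j}+\frac{V_j}{j}\,1\{V_j<j\}\le T_j.$$
Thus $T_j$ is a supermartingale as $j$ decreases. A direct binomial sum gives $\mathbb E[T_M\mid\mathcal G]\le\lambda\Gamma$.

*Stopping.* Let $j(t)=\#\{i:c_i\le t\}$. Among the first $j(t)$ pool members, exactly $V_{j(t)}$ are counted in $R(t)$, and all the others are counted in $W(t)$. The contributions of all remaining subjects are $\mathcal F_{j(t)}$-measurable. So $R(t)$ and $W(t)$ are $\mathcal F_{j(t)}$-measurable, and
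$$W(t)\ge j(t)-V_{j(t)}.$$

Scan downwards through the finite set of all scores that any subject could receive. Stop at the first $\tau$ with $\lambda\{1+W(\tau)\}\le qR(\tau)$, and put $j(\tau)=0$ if there is none. This is a stopping time, and it yields the same reported set as Algorithm 1. Therefore
$$\frac{V}{\max(R,1)}\le\frac q\lambda\,T_{j(\tau)}.$$
By optional stopping, the FDR is at most $\Gamma q$. ∎

### C.2 Proof of Proposition 1

Fix $K$, and let the integer $h$ tend to infinity. For $k=1,\dots,K+1$, stratum $k$ has $h^k$ subjects, all with $Y(1)=Y(0)=-k$. The treatment odds are $w=qh^k/2$ for $k\le K$, and $w=1$ in stratum $K+1$.

The numbers of controls in strata $1,\dots,K$ converge jointly to independent Poisson variables with mean $2/q$. Stratum $k\le K$ thus contains $h^k\{1+o_{\mathbb P}(1)\}$ treated subjects. The total number treated and the total weight of the controls both equal $\tfrac12h^{K+1}\{1+o_{\mathbb P}(1)\}$.

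Suppose a stratum $k\le K$ contains no control. The controls in lower-numbered strata have total weight $O_{\mathbb P}(h^{k-1})$. So every treated subject in stratum $k$ has p-value
$$q\,h^{k-K-1}\{1+o_{\mathbb P}(1)\}.$$
The Benjamini–Hochberg critical value for that many subjects is $2q\,h^{k-K-1}\{1+o_{\mathbb P}(1)\}$. The procedure therefore makes a rejection with probability tending to one on this event, and every rejection is false. Hence
$$\liminf_{h\to\infty}\mathrm{FDR}\ge1-(1-e^{-2/q})^K.$$
This exceeds $1-\delta$ for large $K$. The same limits hold if the subjects are drawn i.i.d., with stratum probabilities proportional to $h^k$. ∎

### C.3 Proof of Corollary 1

Compactify $\mathbb R$ as $[-\infty,\infty]$, and take partitions into intervals that are closed on the left. In (A.4) with $D=\mathcal X$, the set $B$ has the form $\{y\ge c(x)\}$ and contains $A$. Every set of this form makes a covering pair with itself. So (4.3) becomes
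$$\mathbb E(\gamma-\ell_1)_+=\sup_{c(\cdot)}\big[\gamma\,\mathbb P\{Y(1)\ge c(X)\}-\mathbb P\{Y(0)\ge c(X)\}\big].$$
Reflecting the outcome gives the analogous formula for $\ell_0$.

Now $\Psi(q-)>0$ if and only if $\mathbb P(L<q)>0$. Since $p_1,p_0\ge\epsilon$ and $\ell_*=\mathbb E[\ell_1\mid X]$, this holds if and only if $\mathbb E(q-\ell_1)_+>0$ or $\mathbb E(q-\ell_0)_+>0$. This proves part 1.

For part 2, put the density $\min(f_1,f_0)$ on the diagonal $y_1=y_0$. Given $x$, the remaining treated mass lies above the remaining control mass, so any coupling of the two avoids $\mathcal N$. This defines a law in $\Pi$ whose local null rates $m_z$ are those in the statement.

For $\gamma\in[0,1]$, the set $B=\{f_0<\gamma f_1\}$ is increasing in $y$, so $(B,B)$ is a covering pair. By (4.3),
$$\mathbb E(\gamma-m_1)_+=\gamma P_1(B)-P_0(B)\le\mathbb E(\gamma-\ell_1)_+,$$
and the same holds for the control arm. Integrate over $\gamma$, using $(1-v)^2=2\int_0^1(\gamma-v)_+\,d\gamma$ for $v\in[0,1]$. This shows that the law minimizes (4.2). The uniqueness in Theorem 2 completes the proof. ∎
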